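\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Deep species trees under the coalescent: a phase transition in the trade-off between number of loci and sequence length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how many genes of length $k$ are needed to reconstruct a species tree with $n$ leaves and unrestricted depth under the multispecies coalescent with Jukes--Cantor mutations. If the internal branches have lengths in $[f,g]$, the answer is
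\[
\frac1f+\frac{n^{\gamma}}{f^2\sqrt k}+\frac{n^{2\gamma}}{f^2k},
\qquad \gamma=\max\Big\{0,\frac{g}{g^*}-1\Big\},
\]
where $g^*=\ln\sqrt2$ is the Kesten--Stigum threshold. Thus the phase transition of single-tree phylogenetics survives incomplete lineage sorting and does not move. The lower bound applies to every method. The upper bound needs neither a molecular clock nor discretized branch lengths. Below the threshold, for genes of at least polylogarithmic length, our bounds match up to a constant factor.
\end{abstract}

\section{Introduction}

In the {\bf root reconstruction problem}, a uniformly random state is placed at the root of a complete binary tree with $n$ leaves. It is copied down each edge, except that with probability $1-e^{-g}$ it is resampled. One then tries to guess the root state from the leaves. The squared correlation between the root and the average of the leaves is of order $1/\Lambda$, where
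\begin{equation}\label{eq:Lambda}
\Lambda=\begin{cases}1&\text{if }g<g^*,\\ \log n&\text{if }g=g^*,\\ n^{g/g^*-1}&\text{if }g>g^*,\end{cases}
\end{equation}
and $g^*=\ln\sqrt2$ is the {\em Kesten--Stigum threshold} \cite{KS66,EKPS00}. Steel \cite{Ste01} conjectured that the amount of data needed to learn the tree itself undergoes the same transition, from logarithmic to polynomial in $n$. For sequences that all evolve on one tree, this was proved for balanced trees in \cite{Mos04} and for general trees with discretized branch lengths in \cite{DMR11}. See also \cite{Roc10,MHR13,RS17}.

The genes of a genome do not evolve on one tree. Under the multispecies coalescent \cite{RY03}, each gene has its own random genealogy, and only the sites within a gene share it. There are then two resources, the number of genes $m$ and their length $k$. Mossel and Roch \cite{MR17} showed that a distance-based test detects a branch of length $f$ near the leaves when $m$ is of order $1/(f^2\sqrt k)$, and no sooner. In this paper we find the data requirement for a whole species tree of any depth. We show that depth acts on the trade-off by replacing $k$ with $k/\Lambda^2$.

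\paragraph{Species tree estimation}
A {\em species tree} $S$ is a rooted binary tree with leaf set $[n]$ and an infinite edge above its root. Each edge $e$ is a population, with a duration $t_e$ in coalescent units and a mutation rate $\nu_e$. We give $e$ the length $\nu_et_e$, write $d$ for the resulting path metric, and set $\beta_e=1/\nu_e$. The tree has a {\em molecular clock} if all leaves are equally far from the root. The $m$ genes are independent, and each is generated as follows.
\begin{enumerate}
\item {\bf [Gene tree]} One lineage starts at each leaf and moves upward. The lineages leaving two sibling edges enter the parent edge together. Within $e$, each pair of lineages merges at rate $\beta_e$ per unit length. This produces a tree $G$ with path metric $d_G$.
\item {\bf [Sequences]} Each of $k$ independent sites takes a uniform state in $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$ at the root of $G$ and is resampled uniformly at rate $1$ along $G$. The states at the leaves are observed.
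\end{enumerate}
Fix constants $0<g\le g_0$ and $0<\beta_-\le\beta_+$. Throughout, $n\ge4$, $k\ge1$ and $0<f\le\min\{1,g\}/32$. We consider all species trees on $[n]$ with internal edge lengths in $[f,g]$, pendant edge lengths at most $g_0$, and all $\beta_e\in[\beta_-,\beta_+]$. The {\bf data requirement} is defined as follows:
\begin{quote}
$m^*$ is the least $m$ for which some estimator recovers the unrooted topology of every tree in this class with probability at least $3/4$.
\end{quote}
Estimators may use the parameters of the class. The letters $c,C$ denote positive constants that depend only on $g,g_0,\beta_\pm$ and may change from line to line. The symbol $\asymp$ means equality up to such constants.

When gene trees are known exactly, $O(f^{-2}\log n)$ of their topologies suffice \cite{SRM18}, and exact coalescence times improve $f^{-2}$ to $f^{-1}$ \cite{MR10}. For sequence data, Dasarathy, Nowak and Roch \cite{DNR15} obtain $f^{-2}\log n$ times a factor exponential in the depth of the tree. On our class that factor is a power of $n$, however small $g$ is. Dasarathy, Mossel, Nowak and Roch \cite{DMNR22} attain the trade-off of \cite{MR17} without a clock, up to logarithms. They treat $n$ as a constant and leave the role of the depth open. To our knowledge, no bound subpolynomial in $n$ was known for sequence data on this class.

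\paragraph{Our results}
Let $\gamma=\max\{0,g/g^*-1\}$.

\begin{theorem}[Phase transition]\label{thm:main}
For all $n$, $f$ and $k$,
\[
c\le\frac{m^*}{\dfrac1f+\dfrac{n^\gamma}{f^2\sqrt k}+\dfrac{n^{2\gamma}}{f^2k}}\le C\log^C(n/f).
\]
\end{theorem}

Below the threshold, a deep tree is essentially no harder than a single shallow branch. Above it there are three regimes. For $k\le n^{2\gamma}$, only the total number of sites $mk$ matters. For $n^{2\gamma}\le k\le n^{2\gamma}/f^2$, the relevant quantity is $m\sqrt k$. For longer genes, it is $m$ alone.

Theorem~\ref{thm:main} follows from two sharper statements. With $\Lambda$ as in \eqref{eq:Lambda}, put
\[
K=\frac{k}{\Lambda^2},\qquad M=\frac1f+\frac1{f^2\sqrt K}+\frac1{f^2K}.
\]

\begin{theorem}[Lower bound]\label{thm:lower}
For every $g$,
\[
m^*\ge c\Big(\frac1f+\frac1{f^2\sqrt k}\Big)\log n.
\]
If $g>g^*$, then also $m^*\ge cM$. Both bounds already hold for trees with a molecular clock and equal rates $\beta_e$.
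\end{theorem}

\begin{theorem}[Matching upper bound]\label{thm:upper}
For every $g$:
\begin{enumerate}
\item[(A)] If $K\ge C\log^C(n/f)$, then $m^*\le CM\log n$.
\item[(B)] For every $k$, $m^*\le C(1+1/K)(f^{-2}\log n+\log^4n)$.
\end{enumerate}
\end{theorem}

When the hypothesis of (A) fails, the bound in (B) is at most $CM\log^C(n/f)$, so Theorem~\ref{thm:main} follows. We also get the exact order
\[
m^*\asymp\Big(\frac1f+\frac1{f^2\sqrt k}\Big)\log n
\qquad\text{for }g<g^*\text{ and }k\ge C\log^C(n/f).
\]
The estimator in Theorem~\ref{thm:upper} searches for a tree that passes a polynomial-time check. We do not know how to make the search efficient in general. Under a clock it can be done greedily.

\begin{theorem}[Molecular clock]\label{thm:clock}
For trees with a molecular clock, a polynomial-time algorithm attains the bounds of Theorem~\ref{thm:upper}, and the term $\log^4n$ can be dropped. In particular, if $g<g^*$, then $O(f^{-2}\log n)$ genes suffice even when $k=1$.
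\end{theorem}

The proofs use one substantial outside result. The second bound of Theorem~\ref{thm:lower} relies on a recent computer-assisted inequality for the four-state Potts model \cite{OAI26}, stated in Section~\ref{sec:lemmas}. In Section~\ref{sec:long} we prove that bound without it when $g_0$ is a sufficiently large constant.

\paragraph{Proof sketch}
The factor $1/\sqrt k$ in \cite{MR17} comes from genes in which two lineages merge within distance $1/\sqrt k$ of first meeting. There these genes are selected by a quantile. We select them by estimating $\E[e^{-jd_G(a,b)}]$ with $j\approx\sqrt K$. These moments satisfy a four-point condition without a clock, as shown for $j=1$ in \cite{DNR15}.

To reach deep branches we replace single leaves by weighted averages over clades, as in \cite{EKPS00,Roc10}. This creates the main difficulty. Several gene lineages may leave a clade, and the average mixes them in random proportions, which destroys the four-point condition for $j>1$. We use half of the sites of each gene to find a set of leaves that carries nearly all the weight and descends from one lineage. With high probability, this selection agrees with one that depends only on events inside the clade. The four-point condition is then restored.

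A combinatorial lemma shows that two different topologies always disagree on four nearby subtrees that they have in common. As a result, our estimates need to be accurate only on true clades. Comparing two trees through their matching subtrees is an idea from \cite{RS17}.

For the lower bound we control a Hellinger distance, as in \cite{MR17}. We condition on the lower part of the gene tree and show that the sequences cannot locate a deep merger more precisely than $1/\sqrt K$.

\paragraph{Organization}
Section~\ref{sec:defs} collects notation and basic estimates. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:upper} proves Theorems~\ref{thm:upper} and~\ref{thm:clock}.

\section{Further definitions}\label{sec:defs}

We write $L_v$ for the set of leaves below a vertex $v$ of $S$, and $u\wedge u'$ for the lowest common ancestor of $u$ and $u'$. Two vertices are {\em incomparable} if their leaf sets are disjoint.

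\paragraph{Some coalescent estimates}

\begin{lemma}[Number of lineages]\label{lem:cdi}
For $s>0$ and $r\ge2$, the probability that $L_v$ has at least $r$ ancestral lineages at distance $s$ above $v$ is at most $\exp(r-\beta_-sr(r-1)/4)$.
\end{lemma}
\begin{proof}
The distance needed to get below $r$ lineages is stochastically dominated by $\sum_{i\ge r}E_i/(\beta_-\binom i2)$, where the $E_i$ are independent standard exponentials. Apply the exponential Markov inequality with parameter $\beta_-\binom r2/2$. Use $(1-y)^{-1}\le e^{2y}$ on $[0,1/2]$ and $\sum_{i\ge r}\binom r2/\binom i2=r$.
\end{proof}

We say that $v$ is {\em $s$-merged} in $G$ if $L_v$ has a single lineage at distance $s$ above $v$. This fails with probability at most $e^{2-\beta_-s/2}$.

Let $Z_v$ be the distance above $v$ at which two given lineages present at $v$ merge. Its law does not depend on the other lineages or on the history below $v$, and its hazard rate lies in $[\beta_-,\beta_+]$. Hence, for every integer $j\ge1$,
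\begin{equation}\label{eq:phi}
\frac{\beta_-}{\beta_-+2j}\le\phi_j(v):=\E[e^{-2jZ_v}]\le\frac{\beta_+}{\beta_++2j}.
\end{equation}
For incomparable $u,u'$ and internal $v$, define
\[
\Psi_j(u,u')=e^{-jd(u,u')}\phi_j(u\wedge u'),\qquad \psi_j(v)=e^{2jd(v,\mathrm{root})}\phi_j(v).
\]

\begin{lemma}[Four-point gap]\label{lem:four}
There is $c_1>0$ such that $\psi_j(u)\ge(1+c_1jf)\psi_j(v)$ whenever $u$ is an internal vertex strictly below $v$. If $u_1,\dots,u_4$ are pairwise incomparable with unrooted topology $u_1u_2|u_3u_4$, then
\[
\frac{\Psi_j(u_1,u_2)\Psi_j(u_3,u_4)}{1+c_1jf}\ge\Psi_j(u_1,u_3)\Psi_j(u_2,u_4)=\Psi_j(u_1,u_4)\Psi_j(u_2,u_3).
\]
\end{lemma}
\begin{proof}
For the first claim we may assume that $u$ is joined to $v$ by an edge, of length $\ell\ge f$ and rate $\beta$. According to whether the merger occurs on this edge,
\[
\phi_j(u)\ge e^{-2j\ell}\big[1-e^{-\beta\ell}+e^{-\beta\ell}\phi_j(v)\big].
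\]
By \eqref{eq:phi}, $\psi_j(u)/\psi_j(v)\ge1+(1-e^{-\beta_-f})\,2j/\beta_+$.

For the second claim, each product equals $\prod_ie^{-jd(u_i,\mathrm{root})}$ times the values of $\psi_j$ at two common ancestors. Up to symmetry, the rooted shape is $((u_1u_2)(u_3u_4))$ or $(((u_1u_2)u_3)u_4)$. In both cases the two incorrect pairings give the same pair of ancestors. The correct pairing replaces one or both of these by a strictly lower internal vertex.
\end{proof}

\paragraph{Linear statistics}
At a given site, set $\sigma_a=1$ if leaf $a$ has state $\mathtt A$ or $\mathtt G$, and $\sigma_a=-1$ otherwise. The sign flips at the points of a Poisson process of rate $1/2$ along $G$. A {\em probe} is a vector $w\in[0,\infty)^n$, and we write $Y_w=\sum_aw_a\sigma_a$. Let
\[
\rho_G(w,w')=\E[Y_wY_{w'}\mid G]=\sum_{a,b}w_aw'_be^{-d_G(a,b)},\qquad\rho(w,w')=\E[\rho_G(w,w')].
\]
The {\em energy} of $w$, and its {\em mass} at a vertex $u$ such that $L_u$ contains its support, are
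\[
\ecal(w)=\sum_{a,b}w_aw_be^{-d(a,b)},\qquad\mu_u(w)=\sum_aw_ae^{-d(a,u)}.
\]

\begin{lemma}[Moments]\label{lem:moments}
We have $\E[Y_w^2Y_{w'}^2\mid G]\le3\ecal(w)\ecal(w')$. If $w,w'$ are supported below incomparable vertices $u,u'$, then
\[
\rho_G(w,w')\le\mu_u(w)\mu_{u'}(w'),\qquad\rho(w,w')=\mu_u(w)\mu_{u'}(w')\Psi_1(u,u').
\]
\end{lemma}
\begin{proof}
Any four leaves, possibly repeated, can be paired by edge-disjoint paths in $G$. The expected product of their signs is the product of the two corresponding correlations. Bounding this by the sum over all three pairings gives
\[
\E[Y_w^2Y_{w'}^2\mid G]\le\rho_G(w,w)\rho_G(w',w')+2\rho_G(w,w')^2.
\]
The first claim follows from Cauchy--Schwarz and $d_G\ge d$. The others hold because, for $a\ne b$, $d_G(a,b)-d(a,b)$ has the law of $2Z_{a\wedge b}$.
\end{proof}

Set $H=\lceil\log_2n\rceil+2$. For a vertex $x$ that is $i$ edges below $p$, let $\pi_p(x)=2^{-i}$. This is a unit flow, so it defines a probability measure on $L_p$. Let $L_p^*$ be the set of leaves at most $H$ edges below $p$. Then $\pi_p(L_p^*)\ge1-n2^{-H-1}\ge7/8$.

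\begin{lemma}[Energy of the flow]\label{lem:energy}
Let $x$ be at or below $p$. If $w$ is supported on $L_x\cap L_p^*$ and $w_a\le\pi_p(a)e^{d(a,p)}$, then $\ecal(w)\le C\Lambda\,\pi_p(x)^2e^{2d(x,p)}$.
\end{lemma}
\begin{proof}
Grouping pairs of leaves by $y=a\wedge b$ gives $\ecal(w)\le\sum_y\pi_p(y)^2e^{2d(y,p)}$, where $y$ ranges over the vertices at most $H$ edges below $x$. Those exactly $i$ edges below $x$ contribute at most $\pi_p(x)^2e^{2d(x,p)+2g_0}(e^{2g}/2)^i$. Finally, $\sum_{i\le H}(e^{2g}/2)^i\le C\Lambda$.
\end{proof}

Means will be estimated by the standard {\em median of means}. By the Chebyshev and Hoeffding inequalities, $C(1+V/\eps^2)\log(1/\alpha)$ independent copies of a variable with variance at most $V$ give its mean within $\eps$, with failure probability at most $\alpha\le1/2$.

Suppose that two probes below incomparable vertices have masses at most $C$ and energies at most $C\Lambda$. By Lemma~\ref{lem:moments}, the average of $Y_wY_{w'}$ over the sites of one gene has second moment at most $C(1+1/K)$. So, for $\eps\le1$,
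\begin{equation}\label{eq:mom}
C\eps^{-2}(1+1/K)\log n\ \text{ genes give $\rho(w,w')$ within $\eps$, with failure probability }n^{-20}.
\end{equation}

\section{Lower bound}\label{sec:lower}

All trees in this section have a clock and $\beta_e=\beta:=\beta_-$. Heights are measured from the leaves. We write $\P_i$ for the law of the data of one gene under $S_i$. We use $\Hel^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$ and $\chi^2(P\|Q)=\sum(P-Q)^2/Q$. Recall that $\mathrm{TV}^2\le\Hel^2\le\min\{\chi^2,2\,\mathrm{TV}\}$, and that $\Hel^2$ is jointly convex and subadditive over products.

\begin{proposition}[Many shallow branches]\label{prop:shallow}
Let $q=\lfloor n/3\rfloor$. The class contains trees $S_0,\dots,S_q$ with distinct unrooted topologies such that $\chi^2(\P_i\|\P_0)\le C\min\{f,f^2\sqrt k\}$ for all $i$.
\end{proposition}

\begin{proposition}[One deep branch]\label{prop:deep}
Let $g>g^*$ and $n\ge8$. The class contains trees $S_0,S_1$ with distinct unrooted topologies such that $\Hel^2(\P_0,\P_1)\le Cf^2\min\{K,\sqrt K\}$.
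\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps$ be the bound in Proposition~\ref{prop:shallow}. Take an estimator with success probability at least $3/4$, and let $E_i$ be the event that it returns the topology of $S_i$. By Cauchy--Schwarz,
\[
9/16\le\P_i^{\otimes m}[E_i]^2\le(1+\eps)^m\,\P_0^{\otimes m}[E_i].
\]
Since $\sum_{i\ge1}\P_0^{\otimes m}[E_i]\le1/4$, we get $m\eps\ge\log(9q/4)\ge c\log n$. This is the first bound.

For the trees of Proposition~\ref{prop:deep}, success requires $\mathrm{TV}(\P_0^{\otimes m},\P_1^{\otimes m})\ge1/2$, and hence $m\Hel^2(\P_0,\P_1)\ge1/4$. Together with $m\ge c/f$, this gives $m\ge cM$. For $n<8$ the second bound follows from the first.
\end{proof}

\subsection{Some useful lemmas}\label{sec:lemmas}

\paragraph{A local change}
Let $h_0=\min\{1,g\}/8$, so that $4f\le h_0$. Both propositions use the following modification of three branches $A_1,A_2,A_3$ that reach a height $t$.
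\begin{itemize}
\item In $S_0$, $A_1$ and $A_2$ join at height $t$, and $A_3$ joins them at height $t+f$.
\item In $S_1$, $A_1$ and $A_3$ join at height $t+f$, and $A_2$ joins them at height $t+2f$.
\end{itemize}
The trees agree elsewhere, and no other branch joins these three below height $t+2h_0$.

The part $F$ of the gene tree below height $t$ has the same law under both trees. We condition on $F$ and write $\P_i^F$ for the conditional laws of the data. Let $N$ be an upper bound on the number of lineages in the three branches at height $t$. The symbol $\Gamma$ stands for a quantity of the form $(CN)^{CN}\ge1$, which may change from line to line.

Every merger allowed in $S_1$ is allowed in $S_0$. The total merger rates differ by at most $\beta N^2/2$, and only at heights in $[t,t+2f]$. So the conditional law of $G$ under $S_1$ has density at most $e^{\beta N^2f}$ with respect to its law under $S_0$. For the gene trees, and therefore also for the data,
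\begin{equation}\label{eq:trivial}
\chi^2\le e^{\beta N^2f}-1,\qquad\mathrm{TV}\le\beta N^2f.
\end{equation}

For $4f\le h\le h_0/N$, the {\em window} is the part of the three branches and their ancestors between heights $t$ and $t+h$. Two gene trees extending $F$ are {\em $h$-equivalent} if they agree outside the window and merge the lineages entering it into the same partition.

Couple one site on two such trees so that the states agree everywhere except in and below the window, and condition on these common states. On either tree, with probability at least $1-Nh$ there is no resampling in the window. In that case each entering lineage inherits the state of its block. Hence
\begin{equation}\label{eq:couple}
\text{the conditional laws of the states at height $t$ are within total variation }Nh.
\end{equation}
Let $Q_G$ be the law of one site at the leaves of $G$.

\begin{lemma}[Window]\label{lem:window}
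If $\chi^2(Q_G\|Q_{G'})\le1/k$ for all $h$-equivalent $G,G'$, then $\chi^2(\P_1^F\|\P_0^F)\le\Gamma f^2/h$.
\end{lemma}
\begin{proof}
Write $G=(F,\zeta,\xi)$, where $\zeta$ lists the mergers in the window with their heights and $\xi$ is the rest. Let $\lambda_i^\Pi$ be the law of $\zeta$ under $S_i$, restricted to the histories that produce the partition $\Pi$. Let $\Delta^\Pi=\lambda_1^\Pi-\lambda_0^\Pi$. Given $\Pi$, the part $\xi$ is independent of $\zeta$ and has the same law under both trees. Revealing $\Pi$ and $\xi$ can only increase $\chi^2$, so
\[
\chi^2(\P_1^F\|\P_0^F)
\le\sum_\Pi\E_\xi\sum_y\frac{\big(\int Q_G^{\otimes k}(y)\,\Delta^\Pi(d\zeta)\big)^2}{\int Q_G^{\otimes k}(y)\,\lambda_0^\Pi(d\zeta)}
\le\sum_\Pi\frac{\|\Delta^\Pi\|_1^2}{\|\lambda_0^\Pi\|_1}\ \sup_{G,G'}\sum_y\frac{Q_G^{\otimes k}(y)^2}{Q_{G'}^{\otimes k}(y)}.
\]
Here we applied Cauchy--Schwarz to the numerator and Jensen's inequality to the reciprocal of the denominator. The supremum is over $h$-equivalent pairs, so it is at most $(1+1/k)^k\le e$.

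Suppose that $\Pi$ requires $r$ mergers. Performing them in one fixed order in the upper half of the window shows that
\[
\|\lambda_0^\Pi\|_1\ge e^{-\beta N^2h}(\beta h/2)^r/r!\ge h^r/\Gamma.
\]
There are at most $N^{2r}$ sequences of $r$ mergers. For each of them, the density of the heights is at most $\beta^r$ under either tree. The height vectors with a merger below $t+2f$ have volume at most $2fh^{r-1}$. On the remaining vectors the two densities differ by at most $\beta^r\cdot\beta N^2f$. Hence $\|\Delta^\Pi\|_1\le\Gamma fh^{r-1}$ for $r\ge1$, and $\|\Delta^\Pi\|_1\le\Gamma f$ for $r=0$. Each of the at most $N^N$ partitions therefore contributes at most $\Gamma f^2/h$.
\end{proof}

\paragraph{Information about an ancestral state}
Consider one site on a finite rooted tree. Let $\eta(s)=4\,\P[\text{root state}=s\mid\text{leaves}]-1$. By symmetry, $\E[\eta(s)]=0$, and the {\em information} $I=\E[\eta(s)^2]\le3$ does not depend on $s$. A leaf has $I=3$. Adding an edge of length $\ell$ above the root multiplies $\eta$ by $e^{-\ell}$, and so multiplies $I$ by $e^{-2\ell}$.

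We use the following result \cite[Proposition 3.2]{OAI26}. There is a class of laws of the posterior vector which contains that of a fully observed state, and which is closed under two operations: adding a Jukes--Cantor edge of any length, and combining two observations that are independent given the root state. Within this class, the information of a combination is at most the sum of the two informations. Induction from the leaves gives the next lemma.

\begin{lemma}[Information decay]\label{lem:info}
On any finite rooted tree, $I\le3\sum_ae^{-2\ell(a)}$, where $\ell(a)$ is the distance from the root to the leaf $a$.
\end{lemma}

\subsection{Proofs of the propositions}

\paragraph{Shallow regime}
\begin{proof}[Proof of Proposition~\ref{prop:shallow}]
Form $q$ disjoint triples of leaves, and resolve each at height $t=g/4$ in the first of the two ways above. At most two leaves are left over. For $i=1,2,\dots$, as long as more than one subtree remains, do the following. If the number of subtrees is odd, join two of them at height $ig/2$. Then join all subtrees in pairs at height $ig/2+g/4$. This defines $S_0$. Obtain $S_i$ by applying the local change to the $i$th triple. These trees belong to the class and have distinct unrooted topologies.

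Here $F$ is deterministic and $N=3$. Given the states at height $t$, every pattern on the three leaves has probability at least $((1-e^{-t})/4)^3$. By \eqref{eq:couple}, $h$-equivalent gene trees satisfy $\chi^2(Q_G\|Q_{G'})\le Ch^2$. Take $h=c/\sqrt k$ with $c$ small. If $h\ge4f$, Lemma~\ref{lem:window} gives the bound $Cf^2\sqrt k$, and $f^2\sqrt k\le Cf$. If $h<4f$, then \eqref{eq:trivial} gives the bound $Cf$, and $f\le Cf^2\sqrt k$.
\end{proof}

\paragraph{Deep regime}
Let $2^b\le n<2^{b+1}$. Take four complete binary trees with $2^{b-2}$ tips each, whose internal vertices lie at heights $g_0,g_0+g,\dots,t_0:=g_0+(b-3)g$. Replace $n-2^b$ of the tips by pairs of leaves that join at height $g_0-g/2$. Apply the local change to three of the four trees at height $t=t_0+g/4$, and attach the fourth at height $t_0+3g/4$. This defines $S_0$ and $S_1$.

Let $N$ be the total number of lineages at height $t_0+g/8$. Lemma~\ref{lem:cdi} gives $\P[N\ge r]\le Ce^{-cr^2}$, so $\E[\Gamma]\le C$. Each lineage $i$ at height $t$ is the root of a component of $F$, with its own $\eta_i$ and $I_i$. By Lemma~\ref{lem:info},
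\begin{equation}\label{eq:Ii}
I_i\le3ne^{-2t}\le C/\Lambda.
\end{equation}

\begin{claim}[One site]\label{claim:site}
Let $G,G'$ extend $F$, and let $\alpha,\alpha'$ be the laws they give to the states at height $t$. Then $\chi^2(Q_G\|Q_{G'})\le\Gamma\Lambda^{-2}\|\alpha-\alpha'\|_1^2$.
\end{claim}
\begin{proof}
Let $Q_*$ be the law of the leaves when the states at height $t$ are independent and uniform. With respect to $Q_*$, the law $Q_G$ has density $p_\alpha=\sum_s\alpha(s)\prod_i(1+\eta_i(s_i))$. Since $\alpha$ and $\alpha'$ have the same one-dimensional marginals,
\[
p_\alpha-p_{\alpha'}=\sum_s(\alpha-\alpha')(s)\sum_{|J|\ge2}\ \prod_{i\in J}\eta_i(s_i).
\]
Under $Q_*$ the $\eta_i$ are independent and centered. The inner sum thus has squared $L^2$ norm $\sum_{|J|\ge2}\prod_{i\in J}I_i\le\Gamma\Lambda^{-2}$.

It remains to show that $p_{\alpha'}\ge1/\Gamma$. Between heights $t_0+g/8$ and $t$ there is an interval of length $g/(8N)$ with no merger. Let $\bar Q$ be the law of the leaves when the states at the bottom of this interval are independent and uniform. Every lineage may be resampled in the interval, so $Q_{G'}\ge(1-e^{-g/(8N)})^N\bar Q$. Also $Q_*\le4^N\bar Q$, because at most $N$ lineages cross the interval.
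\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
By Claim~\ref{claim:site} and \eqref{eq:couple}, there is $\Theta=\Gamma K$ with the following property. The quantity $k\chi^2(Q_G\|Q_{G'})$ is at most $\Theta$ for any two extensions of $F$, and at most $\Theta h^2$ for $h$-equivalent ones.

Suppose that $\Theta\ge1$, and set $h=h_0/(N\sqrt\Theta)$. If $h\ge4f$, apply Lemma~\ref{lem:window}. Otherwise apply the total variation bound in \eqref{eq:trivial}, together with $f\le4f^2/h$. Either way,
\[
\Hel^2(\P_0^F,\P_1^F)\le\Gamma f^2\sqrt\Theta=\Gamma f^2\min\{\Theta,\sqrt\Theta\}.
\]

Suppose instead that $\Theta<1$. Let $\Delta$ be the difference of the two conditional laws of $G$. It has total mass zero, so $\P_1^F-\P_0^F=\int(Q_G^{\otimes k}-\P_0^F)\,\Delta(dG)$. By convexity, $\chi^2(Q_G^{\otimes k}\|\P_0^F)\le e^\Theta-1\le2\Theta$. Minkowski's inequality and \eqref{eq:trivial} give
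\[
\chi^2(\P_1^F\|\P_0^F)\le2\Theta\|\Delta\|_1^2\le\Gamma f^2\Theta=\Gamma f^2\min\{\Theta,\sqrt\Theta\}.
\]

In both cases $\Hel^2(\P_0^F,\P_1^F)\le\Gamma f^2\min\{K,\sqrt K\}$. Averaging over $F$ completes the proof.
\end{proof}

\subsection{Long pendant edges}\label{sec:long}

We used \cite{OAI26} only to get $I_i\le C/\Lambda$. Here is a direct proof of this bound when $g_0$ is large in terms of $g$. It follows the ideas of robust reconstruction \cite{JM04} and an expansion used in \cite{Sly11}.

Join two trees at their roots. Write $\langle\cdot\rangle$ for the average over the four states, and set
\[
\delta=\langle\eta_1\eta_2\rangle,\qquad V=\langle(1+\eta_1)^2(1+\eta_2)^2\rangle\le16(1+\delta).
\]
With $\eta_1,\eta_2$ independent, Bayes' rule gives
\[
1+I=\E\frac V{1+\delta}\le\E[V]-\E[V\delta]+16\,\E[\delta^2].
\]
We have $\E[V]=(1+I_1)(1+I_2)$ and $\E[\delta^2]\le I_1I_2$. Moreover,
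\[
\big|\E[(1+\eta_i(s))^2\eta_i(s')]\big|=\big|\E[(2+\eta_i(s))\eta_i(s)\eta_i(s')]\big|\le5I_i,
\]
so $|\E[V\delta]|\le25I_1I_2$. Thus $I\le I_1+I_2+42I_1I_2$.

It follows that, within a population, the product of $1+42e^{2\ell}I$ over the lineages is nonincreasing in the distance $\ell$ above its lower end. Let $X_i$ be the largest total information of the lineages at a species vertex of height $g_0+ig$, and let $\kappa=2e^{-2g}<1$. Then
\[
X_{i+1}\le\kappa\,(e^{42X_i}-1)/42\le\kappa X_ie^{42X_i}.
\]
A vertex of height $g_0$ has at most four leaves, and no merger occurs below height $g_0-g/2$. So $X_0\to0$ uniformly as $g_0\to\infty$. Once $\kappa e^{42X_0}\le\sqrt\kappa$, the $X_i$ decay geometrically, and then $X_i\le\kappa^iX_0\exp(42\sum_lX_l)\le C\kappa^i$. The lineages at height $t$ therefore have information at most $C\kappa^b\le C/\Lambda$.

\section{Matching upper bound}\label{sec:upper}

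We refer to the two parts of Theorem~\ref{thm:upper} as cases (A) and (B). We use only as many genes as the corresponding bound allows. Set
\[
j=\lfloor\min\{1/f,\sqrt K\}\rfloor\ \text{ in case (A)},\qquad j=1\ \text{ in case (B)}.
\]
A {\em subtree} consists of a vertex and all its descendants, viewed as a rooted leaf-labelled tree without lengths. We identify a vertex with its subtree. All procedures below can be run on arbitrary rooted binary trees labelled by subsets of $[n]$. They return a default value if a step is undefined. We analyze them only on subtrees of $S$.

\begin{proposition}[Pairwise estimates]\label{prop:pairs}
Fix a constant $c_0>0$. There are a constant $R$ and a polynomial-time rule that takes the data and two rooted trees with disjoint leaf sets, declares the trees {\em close} or not, and returns a number $\widehat\Psi$. With probability at least $3/4$, there are numbers $a_u>0$ such that, for all incomparable $u,u'$ in $S$:
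\begin{enumerate}
\item If $u,u'$ are at most $9$ edges apart, they are close. If they are close, then $d(u,u')\le R$.
\item If $d(u,u')\le3R$, then $\widehat\Psi(u,u')$ equals $a_ua_{u'}\Psi_j(u,u')$ up to relative error $c_0jf$.
\end{enumerate}
\end{proposition}

We first deduce the theorem. The proposition is proved in Sections~\ref{sec:probes} and~\ref{sec:lineage}.

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}[Local disagreement]\label{lem:comb}
Let $T,T'$ be rooted binary trees on $[n]$ with different unrooted topologies. There are four disjoint subtrees $x_1,\dots,x_4$, common to $T$ and $T'$, on which the two trees induce different unrooted quartets. They can be chosen so that each pair $x_i,x_{i+1}$ is at most $9$ edges apart in $T$ or in $T'$.
\end{lemma}
\begin{proof}
The maximal common subtrees partition the leaves. Contract each to a leaf and suppress the roots. This gives unrooted binary trees $U\ne U'$ on the same set of at least four leaves. It suffices to find four leaves as in the statement, with consecutive distances at most $8$ in $U$ or $U'$.

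A {\em cherry} is a pair of leaves with a common neighbor. Distinct cherries of a tree are disjoint. By maximality, a cherry of both $U$ and $U'$ must carry the root of $T$ or of $T'$ on one of its pendant edges. So there are at most two common cherries. Let $U$ and $U'$ have $r$ and $r'$ cherries, where by symmetry $r\ge r'$.

If $r=2$, then $U$ is a caterpillar, with leaves $y_1,y_2,\dots$ in order. The quartets $y_iy_{i+1}|y_{i+2}y_{i+3}$ determine $U$, since inductively they force $y_{i+3}$ to attach to the pendant edge of $y_{i+2}$. One of them therefore fails in $U'$. Consecutive leaves are at most $3$ edges apart in $U$, so we are done.

Suppose that $r\ge3$. Call a leaf $a$ {\em bad} if, at its neighbor $o$ in $U'$, one of the other two branches has no leaf within $7$ edges of $o$. That branch has four vertices at distance $3$ from $o$, and we assign them to $a$. For each such vertex $z$, the leaves nearest to $z$ are exactly the one or two leaves adjacent to $o$, at distance $4$. So $z$ is assigned to at most two bad leaves, and it is adjacent to no leaf. The tree $U'$ has $r'-2$ internal vertices adjacent to no leaf. Hence the number of bad leaves is at most $(r'-2)/2<r-2$.

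It follows that some cherry $\{a,b\}$ of $U$ has no bad leaf and is not a cherry of $U'$. In $U'$, the first and last branches off the path from $a$ to $b$ are distinct. They contain leaves $x$ and $y$ within $8$ edges of $a$ and $b$, respectively. Then $U'$ induces $xa|by$ while $U$ induces $ab|xy$. The sequence $x,a,b,y$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given four disjoint rooted trees, the {\em quartet test} selects the pairing with the largest product of $\widehat\Psi$ values, with ties broken by labels. Call a rooted binary tree $T$ on $[n]$ {\em admissible} if:
\begin{itemize}
\item any two incomparable vertices of $T$ at most $9$ edges apart are close; and
\item the quartet test agrees with $T$ on all pairwise incomparable $x_1,\dots,x_4$ such that each pair $x_i,x_{i+1}$ is close.
\end{itemize}
The estimator returns any admissible tree. By Lemma~\ref{lem:comb}, all admissible trees have the same unrooted topology, whatever the data.

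On the event of Proposition~\ref{prop:pairs}, $S$ is admissible. Indeed, four vertices as in the second condition have pairwise distances at most $3R$. The factors $a_u$ are common to the three products. By Lemma~\ref{lem:four} and $jf\le1$, the test is correct once $c_0$ is small in terms of $c_1$.
\end{proof}

\subsection{Building probes}\label{sec:probes}

The weights in Lemma~\ref{lem:energy} involve unknown distances, which we estimate recursively. Constants are chosen in the following order: $C_1$, a large $D$, $C_2$, and finally the constants in the sample sizes. The letter $C'$ denotes constants that may depend on $C_1$ but not on $D$.

\begin{claim}[Probes]\label{claim:probes}
Using $CH$ genes in case (A), or $C(1+1/K)H^4$ genes in case (B), we can compute the following from the subtree of each vertex $u$. With probability at least $0.95$, the stated bounds hold for all $u$ in $S$.
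\begin{enumerate}
\item[(a)] A probe $w_u$ supported on $L_u$, with $b_u:=\mu_u(w_u)\in[1/C_1,C_1]$ and $\ecal(w_u)\le C_2\Lambda$.
\item[(b)] A vertex $p$ at or below $u$, the {\em pivot}, with $d(p,u)\le D+C'$. Unless $p$ is a leaf, also $d(p,u)\ge D-C'$.
\item[(c)] For each $x$ at most $H$ edges below $p$, a number $\hat d(x)$ with
\[
|\hat d(x)-d(x,p)-\log(b_p/b_x)|\le\eps.
\]
Here $\eps=CH^{3/2}/\sqrt K\le1/2$ in case (A), and $\eps=1/2$ in case (B).
\end{enumerate}
\end{claim}
\begin{proof}
For a leaf $u$, let $w_u=\one_u$ and $p=u$, so that $b_u=1$. An internal vertex $u$ is treated in round $\lfloor\log_2|L_u|\rfloor$. Each round has four steps, and each step uses a fresh batch of data. We first describe the steps, assuming two things. The required values of $\rho$ can be estimated within any fixed constant, and the numbers $\log r_x$ below can be estimated within $\eps/H$.

Let $u_1,u_2,\dots$ be the path from $u$ to a leaf that always moves to the child with fewer leaves, with ties broken by labels. Let $z_i$ be the sibling of $u_i$. All vertices at or below $u_1$ received their probes in earlier rounds. For incomparable $y,z$ among them, Lemma~\ref{lem:moments} and \eqref{eq:phi} give
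\begin{equation}\label{eq:coarse}
|\log\rho(w_y,w_z)+d(y,z)|\le C'.
\end{equation}
If the path ends at $u_1$ or $u_2$, take that leaf as $p$ and set $w_u=\one_p$ and $\hat d(p)=0$. Otherwise proceed as follows.

{\em Step 1: the pivot.} Let $p$ be the first $u_i$, $i\ge3$, for which the estimate of $\rho(w_{u_i},w_{z_2})$ is at most $e^{-D}$. If there is none, let $p$ be the last vertex of the path. With estimation errors at most $e^{-D}/2$, part (b) follows from \eqref{eq:coarse}.

{\em Step 2: outgroups.} For each internal $y$ at or below $p$, move upward from $y$ to the first vertex $y'$ whose sibling $z$ has estimated $\rho(w_y,w_z)\le e^{-D/2}$. For large $D$, this happens at or before $u_2$, by (b) and \eqref{eq:coarse}. Moreover $|d(y,y')-D/2|\le C'$.

{\em Step 3: ratios.} For each child $x$ of such a $y$, with $z$ as in Step 2, compute an estimate $\hat r_x$ of
\[
r_x:=\frac{\mu_y(w_x)}{\mu_y(w_y)}=e^{-d(x,y)}\frac{b_x}{b_y}=\frac{\rho(w_x,w_z)}{\rho(w_y,w_z)}.
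\]
Set $\hat d(p)=0$ and $\hat d(x)=\hat d(y)-\log\hat r_x$. Part (c) follows by telescoping. Define a probe $\omega$ supported on $L_p^*$ by
\begin{equation}\label{eq:omega}
\omega_a=\pi_p(a)e^{\hat d(a)}=b_p\,\pi_p(a)\,e^{d(a,p)+\eps_a},\qquad|\eps_a|\le\eps.
\end{equation}
Then $\mu_p(\omega)\asymp1$, and $\ecal(\omega)\le C'\Lambda$ by Lemma~\ref{lem:energy}.

{\em Step 4: normalization.} By Lemma~\ref{lem:moments},
\[
\frac{\rho(\omega,w_{z_2})\,\rho(\omega,w_{z_3})}{\rho(w_{z_2},w_{z_3})}=\mu_{u_2}(\omega)^2\phi_1(u_2).
\]
All three covariances are at least $e^{-D-C'}$. Estimate the left side within a factor $2$, and divide $\omega$ by the square root of the estimate to obtain $w_u$. Then $b_u$ is within a factor $\sqrt2$ of $e^{-d(u_2,u)}\phi_1(u_2)^{-1/2}$. This fixes $C_1$ independently of the earlier rounds. Also $\ecal(w_u)\le C'e^{2D}\Lambda$, which fixes $C_2$ and proves (a).

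It remains to supply the estimates. There are at most $100n^3$ of them, so a failure probability of $n^{-20}$ for each is enough.

In case (B), a batch consists of $C(1+1/K)H^3$ new genes. By \eqref{eq:mom}, all required covariances are estimated within $c/H$. Those in Step 3 are bounded below by a constant, so the ratio of their estimates is accurate enough.

In case (A), all batches use the same $CH$ genes, and each batch takes $\lfloor k/(4H)\rfloor$ new sites from every gene. Choose $s_0$ with $e^{2-\beta_-s_0/2}=0.01$, and let $\eps_0$ be a small constant. By Hoeffding's inequality, with probability at least $0.99$ the gene trees have two properties:
\begin{itemize}
\item for all leaves $a,b$, the average of $e^{-d_G(a,b)}$ over the genes is within $\eps_0e^{-d(a,b)}$ of its mean;
\item each vertex is $s_0$-merged in at least $95\%$ of the genes.
\end{itemize}
Condition on such gene trees, so that the batches are independent. Probes are nonnegative, so the first property puts the average of $\rho_G(w,w')$ within $C'\eps_0$ of $\rho(w,w')$ for every pair we use. For each site index, average $Y_wY_{w'}$ over the genes. These averages are i.i.d.\ with second moment at most $C\Lambda^2$. Since $K\ge CH^2$, their median of means has the required constant accuracy.

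For Step 3, note that in at least $90\%$ of the genes both $y$ and the parent of $y'$ are $s_0$-merged. Take $D$ so large that $d(y,y')\ge s_0$. In such a gene, $L_y$ has a single lineage before it meets the lineages of $L_z$. Hence $\rho_G(w_x,w_z)/\rho_G(w_y,w_z)=r_x$ exactly. Both covariances are bounded below by a constant, because $d_G\le d+2s_0$ between $L_y$ and $L_z$. By Chebyshev's inequality, the ratio of the two empirical covariances in this gene gives $\log r_x$ within $C\sqrt{H/K}$ with probability at least $0.9$. These events are independent across genes. By Hoeffding's inequality, the median of the ratios over all the genes has this accuracy except with probability $n^{-20}$.
\end{proof}

From now on we condition on the outcome of Claim~\ref{claim:probes} and use new genes.

\begin{proof}[Proof of Proposition~\ref{prop:pairs}, except for part 2 in case (A)]
By Lemma~\ref{lem:moments},
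\[
\rho(w_u,w_{u'})=b_ub_{u'}\Psi_1(u,u')\asymp e^{-d(u,u')}.
\]
Let $2\tau>0$ be a constant lower bound on this quantity when $d(u,u')\le9g_0$. Estimate it within $\tau/2$ by \eqref{eq:mom}, and declare the pair close if the estimate is at least $\tau$. This proves part 1. In case (B), part 2 follows from \eqref{eq:mom} with accuracy $cf$ and $a_u=b_u$.
\end{proof}

\subsection{Isolating one lineage}\label{sec:lineage}

We are now in case (A). For each gene and each $u$, we will either reject the gene or produce a probe $W_u$. If the pivot $p$ of $u$ is a leaf, we always accept and take $W_u=\one_p$.

Suppose that $p$ is internal, and write $\pi=\pi_p$. For a nonempty $B\subseteq L_p^*$, let $\omega^B=\omega\one_B/\pi(B)$. By \eqref{eq:omega} and Lemma~\ref{lem:energy}, if $B\subseteq L_x$ with $x$ at or below $p$, then
\begin{equation}\label{eq:omegaB}
1/C'\le\mu_p(\omega^B)\le C',\qquad\ecal(\omega^B)\le C\Lambda\,e^{2d(x,p)}\Big(\frac{\pi(x)}{\pi(B)}\Big)^2.
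\end{equation}
Define $s$ by $e^{2-\beta_-s/2}=1/(20H^3)$, so that $e^s\le H^C$. With a small constant $c_2$, define thresholds
\[
\tau_x=e^{-D}+c_2e^{2\hat d(x)-2s}.
\]

\paragraph{The selection procedure}
Split half of the sites of the gene into $H$ equal groups, one for each depth $0,\dots,H-1$ below $p$. We define sets $B_x\subseteq L_x\cap L_p^*$ from the bottom up. For a leaf $x\in L_p^*$, let $B_x=\{x\}$. For an internal vertex at depth $H$, let $B_x=\emptyset$. For an internal vertex $x$ at smaller depth, with children $x_1,x_2$:
\begin{enumerate}
\item For $i=1,2$, let $B_i=B_{x_i}$ if $\pi(B_{x_i})\ge\pi(x_i)/(2H^3)$, and $B_i=\emptyset$ otherwise.
\item If $B_1$ or $B_2$ is empty, set $B_x=B_1\cup B_2$.
\item Otherwise, estimate $\rho_G(\omega^{B_1},\omega^{B_2})$ by the median of means on the sites reserved for this depth. Set $B_x=B_1\cup B_2$ if the estimate is at least $\tau_x$, and $B_x=\emptyset$ if not.
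\end{enumerate}
Accept the gene if $\pi(L_p^*\setminus B_p)\le H^{-2}$, and in that case set $W_u=\omega^{B_p}$.

For the analysis we use an {\em ideal} procedure. It differs only in Step 3, where it sets $B_x=\emptyset$ whenever $B_1\cup B_2$ has more than one lineage at $u$. By induction, each nonempty ideal set $B_x$ has a single lineage at $u$. Let $\mathcal F_u$ be generated by the part of the gene tree below $u$ and the sign flips on it at the first half of the sites.

\begin{claim}[Locality]\label{claim:local}
The output of the ideal procedure is $\mathcal F_u$-measurable.
\end{claim}
\begin{proof}
Whether $B_1\cup B_2$ has a single lineage at $u$ is determined by $\mathcal F_u$. If it does, the estimate in Step 3 is a function of products $\sigma_a\sigma_b$ for leaves joined in $G$ by a path below $u$. Each such product is determined by the flips on that path. The claim follows by induction on the depth.
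\end{proof}

\begin{claim}[Agreement]\label{claim:agree}
Except with probability $Cn\exp(-cK/H^C)$, every estimate made by the ideal procedure has error at most $\tau_x/2$. On this event the real and ideal procedures have the same output.
\end{claim}
\begin{proof}
Given $G$, the sets $B_1,B_2$ are independent of the sites used at $x$. By Step 1, \eqref{eq:omegaB} and Lemma~\ref{lem:moments}, the second moment at one site is at most
\[
C\Lambda^2H^{12}e^{4d(x,p)}\le C\Lambda^2H^C\tau_x^2.
\]
Each group has at least $ck/H$ sites. The first assertion follows from the median-of-means bound and a union bound over $x$.

Suppose that $B_1$ and $B_2$ belong to different lineages at $u$. Then $d_G(a,b)\ge d(a,u)+d(b,u)$ for all $a\in B_1$ and $b\in B_2$. For large $D$, this gives
\[
\rho_G(\omega^{B_1},\omega^{B_2})\le C'e^{-2d(p,u)}\le C'e^{-2D}<\tau_x/2.
\]
So an accurate estimate also leads to $B_x=\emptyset$. The two procedures agree by induction.
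\end{proof}

The number of genes is polynomial in $n/f$, and $K\ge C\log^C(n/f)$. Hence, with probability at least $0.99$, the two procedures agree for every gene and every $u$. It is therefore enough to analyze the ideal one.

\begin{claim}[Acceptance and mass]\label{claim:accept}
A gene is accepted with probability at least $1/2$. On acceptance, $\ecal(W_u)\le C\Lambda$ and $|\mu_u(W_u)-\bar\mu_u|\le C/\sqrt K$, where $\bar\mu_u\asymp1$ does not depend on the gene.
\end{claim}
\begin{proof}
We may assume that $p$ is internal. For large $D$, with probability at least $0.8$, the estimates are accurate and $p$ is $(D/4)$-merged. Then $L_p$ has a single lineage at $u$, and every covariance in Step 3 is at least $e^{-D/2}/C'\ge3e^{-D}$. If in addition $x$ is $s$-merged, the covariance at $x$ is at least
\[
\mu_x(\omega^{B_1})\mu_x(\omega^{B_2})e^{-2s}\ge e^{2d(x,p)-2s}/C'\ge3c_2e^{2\hat d(x)-2s},
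\]
by the choice of $c_2$. It is then at least $3\tau_x/2$, and Step 3 keeps the union.

On this event, Step 3 removes weight at most $\sum_x\pi(x)\one\{x\text{ is not $s$-merged}\}$, where $x$ ranges over depths less than $H$. The sum has mean at most $1/(20H^2)$, so it exceeds $1/(2H^2)$ with probability at most $0.1$. Step 1 removes weight at most $1/(2H^3)$ at each of $H$ depths. The gene is thus accepted with probability at least $0.7$.

On acceptance $\pi(B_p)\ge3/4$, and the energy bound follows from \eqref{eq:omegaB}. By \eqref{eq:omega}, $\mu_u(W_u)$ is $b_pe^{-d(p,u)}$ times the $\pi$-average of $e^{\eps_a}$ over $B_p$. Define $\bar\mu_u$ in the same way, using the average over $L_p^*$. The two averages differ by at most $C\eps\,\pi(L_p^*\setminus B_p)\le C\eps H^{-2}\le C/\sqrt K$.
\end{proof}

\paragraph{Wrapping up}
\begin{proof}[Proof of Proposition~\ref{prop:pairs}, part 2 in case (A)]
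Let $u,u'$ be incomparable with $d(u,u')\le3R$. Split the unused half of the sites of a gene into $j$ blocks of at least $ck/j$ sites. If the gene is accepted for both $u$ and $u'$, let $X$ be the product of the $j$ block averages of $Y_{W_u}Y_{W_{u'}}$. Otherwise let $X=0$. We take $\widehat\Psi(u,u')$ to be the median of means of $X$ over the genes.

On acceptance, the supports of $W_u$ and $W_{u'}$ each descend from one lineage. Let $Z$ be the distance above $u\wedge u'$ at which these two lineages merge. Then
\[
\rho_G(W_u,W_{u'})=\theta e^{-2Z},\qquad\text{where }\theta=\mu_u(W_u)\mu_{u'}(W_{u'})e^{-d(u,u')}\ge c.
\]
The fields $\mathcal F_u$ and $\mathcal F_{u'}$ are independent. By Claim~\ref{claim:local} they determine acceptance, the two lineages and $\theta$. Given both fields, $Z$ has the law of $Z_{u\wedge u'}$. Given $G$ and the flips at the first half of the sites, the blocks are independent, each with mean $\theta e^{-2Z}$. Therefore
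\[
\E[X]=a_ua_{u'}\Psi_j(u,u'),\qquad\text{where }a_u=\E[\mu_u(W_u)^j\,;\,\text{accepted for }u].
\]
Since $j\le\sqrt K$, Claim~\ref{claim:accept} gives $\mu_u(W_u)^j\asymp\bar\mu_u^j\asymp a_u$. With \eqref{eq:phi}, this shows that $\theta^j\asymp j\,\E[X]$ on acceptance.

By Lemma~\ref{lem:moments}, each block average has conditional second moment at most
\[
\theta^2e^{-4Z}+Cj/K\le\theta^2(e^{-4Z}+C/j).
\]
Also,
\[
(e^{-4Z}+C/j)^j\le C\exp\big(-j(1-e^{-4Z})\big)\le C\exp\big(-j\min\{Z,1\}/2\big).
\]
The right side has expectation at most $C/j$, because $Z$ has density at most $\beta_+$. Altogether,
\begin{equation}\label{eq:var}
\E[X^2]\le Cj\,\E[X]^2.
\end{equation}
Relative error $c_0jf$, with failure probability $n^{-20}$, is therefore achieved with
\[
\frac{Cj\log n}{(jf)^2}\le CM\log n
\]
genes. A union bound over all pairs and the earlier failure events completes the proof.
\end{proof}

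\subsection{Efficient version under a molecular clock}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Let $t_v$ be the height of $v$. Under a clock, $\mu_v(w)=e^{-t_v}\|w\|_1$.

In case (B), only part (a) of Claim~\ref{claim:probes} is needed, and it can be obtained in one round. For an internal vertex $u$, restrict $\pi_u$ to $L_u^*$. Its two parts below the children of $u$ have mass $\asymp e^{-t_u}$. By Lemma~\ref{lem:energy}, they and their sum have energy at most $C\Lambda e^{-2t_u}$. The covariance $\rho$ of the two parts is $\asymp e^{-2t_u}$. The median of means commutes with scaling, so by \eqref{eq:mom} we can estimate this covariance within a factor $2$ from $C(1+1/K)\log n$ genes. Dividing the restricted flow by the square root of the estimate gives $w_u$. This removes the term $\log^4n$.

Next we remove the unknown factors $a_u$. Let $u,u'$ be close, and let $v=u\wedge u'$. In case (B), divide $\widehat\Psi(u,u')$ by $\|w_u\|_1\|w_{u'}\|_1$. In case (A), take the median of means of $X/(\|W_u\|_1\|W_{u'}\|_1)^j$ over the genes accepted for both vertices. These form at least one eighth of the genes, except with probability $n^{-20}$. The computation leading to \eqref{eq:var} applies conditionally on acceptance. In either case we estimate $e^{-2jt_v}\phi_j(v)$ with relative error $c_0jf$. This quantity is $\psi_j(v)$ times a factor that does not depend on $v$.

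Now start from the leaves and repeatedly join the close pair of current subtrees with the largest estimate. Suppose inductively that the current subtrees are subtrees of $S$. If $u,u'$ are not siblings, then some two current subtrees are siblings with parent strictly below $u\wedge u'$. That pair is close, and it has a larger estimate by Lemma~\ref{lem:four}. So the algorithm joins only siblings, and it recovers the topology of $S$ in $n-1$ steps, each taking polynomial time.
\end{proof}

\end{document}
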